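\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.22in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[Real-rootedness preservers preserve log-concavity]{Real-rootedness preservers\\ preserve log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borcea and Br\"and\'en classified the linear operators that preserve real-rootedness, and the theory of Lorentzian polynomials transfers such preservation results to ultra log-concavity. Ordinary log-concavity has lacked a principle of this kind, and has been treated one operator at a time, as in the recent work of Ferroni, Panova, and Venturello on $\gamma$-polynomials. We prove that every linear operator that preserves real-rootedness and nonnegativity of coefficients also preserves log-concavity without internal zeros. The proof combines Lorentzian polynomials, the Helton--Vinnikov theorem, and an induction on the poles of a matrix-valued function. We also prove that $\sum_j a_j\,p^jq^{n-j}$ is log-concave whenever the sequence $(a_j)$ is log-concave without internal zeros and the polynomials $p$ and $q$ are synchronized. The theorem on $\gamma$-polynomials is the case $p=x$, $q=(1+x)^2$.
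\end{abstract}

\maketitle

\section{Introduction}

Many polynomials in combinatorics are obtained from simpler ones by applying a linear operator, and one would like to know which inequalities among the coefficients survive. A polynomial $h(x)=h_0+h_1x+\cdots+h_nx^n$ with nonnegative coefficients is \emph{log-concave} if $h_i^2\geq h_{i-1}h_{i+1}$ for $0<i<n$. It has \emph{no internal zeros} if the set $\{i: h_i\neq0\}$ is an interval. We write $\LC$ for the set of polynomials with nonnegative coefficients that have both properties, the zero polynomial included. If the numbers $h_i/\binom ni$ are the coefficients of a member of $\LC$, then $h$ is called \emph{ultra log-concave of order $n$}. By Newton's inequalities, a real-rooted polynomial with nonnegative coefficients is ultra log-concave, and hence belongs to $\LC$. See \cite{stanley,brenti,branden-survey} for background.

A good illustration is the operator that recovers a symmetric polynomial from its $\gamma$-polynomial,
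\begin{equation}\label{eq:gamma}
\gamma(x)=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_jx^j\quad\longmapsto\quad h(x)=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_j\,x^j(1+x)^{n-2j}.
\end{equation}
It preserves the property of having only nonpositive real zeros \cite{branden-gamma,gal}, and Br\"and\'en, Ferroni, and Jochemko \cite{bfj} showed that it preserves ultra log-concavity. The case of log-concavity was settled last, by an injection on lattice paths.

\begin{theorem}[\cite{fpv}]\label{thm:fpv}
In \eqref{eq:gamma}, if $\gamma\in\LC$ then $h\in\LC$.
\end{theorem}

The Hadamard product of rational generating functions has the same history. Real-rootedness is due to Wagner \cite{wagner}, ultra log-concavity was obtained in \cite{bfj}, and log-concavity was proved only recently, by Liu and Mao \cite{liu-mao}.

The reason for this order of events is that the two stronger properties come with a general theory. Let $\R_n[x]$ be the space of real polynomials of degree at most $n$. A linear operator $T\colon\R_n[x]\to\R[x]$ \emph{preserves real-rootedness} if $Tf$ is real-rooted whenever $f$ is; the zero polynomial counts as real-rooted. A polynomial in several variables is \emph{stable} if it does not vanish when all variables have positive imaginary part. The \emph{symbol} of $T$ is
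\[
G_T(x,y):=T\big((x+y)^n\big)=\sum_{j=0}^n\binom nj\,T(x^j)\,y^{n-j}.
\]

\begin{theorem}[{\cite[Theorem~2]{bb-annals}}]\label{thm:bb}
A linear operator $T\colon\R_n[x]\to\R[x]$ preserves real-rootedness if and only if one of the following holds:
\begin{enumerate}[\normalfont(a)]
\item the image of $T$ has dimension at most two and consists of real-rooted polynomials;
\item $G_T(x,y)$ is stable;
\item $G_T(x,-y)$ is stable.
\end{enumerate}
\end{theorem}

Br\"and\'en and Huh \cite[Theorem~3.4]{bh} later proved that a homogeneous operator preserving stability and nonnegativity of coefficients also preserves Lorentzian polynomials. In two variables these are exactly the ultra log-concave ones.

For $\LC$ the available tools are of a different nature. The criteria of Wang and Yeh \cite{wang-yeh} reduce the problem to a family of quadratic inequalities among the entries of the matrix of $T$. The localization theorem of Marsiglietti and Melbourne \cite{mm} can be used to reduce it to truncated geometric sequences. In both cases the resulting inequalities must still be proved for each operator separately. The need for such case-by-case arguments is pointed out in \cite[Section~1]{fpv}. Our main result removes it for the entire Borcea--Br\"and\'en class.

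\begin{theorem}\label{thm:main}
Let $T\colon\R_n[x]\to\R[x]$ be a linear operator that preserves real-rootedness, and suppose that $T(1),T(x),\dots,T(x^n)$ have nonnegative coefficients. If $f\in\R_n[x]$ is log-concave and has no internal zeros, then so is $Tf$.
\end{theorem}

Since monomials belong to $\LC$, the nonnegativity hypothesis is necessary. Thus a real-rootedness preserver preserves $\LC$ if and only if its matrix is nonnegative. The theorem is tight in three further respects, as we show in Section~\ref{sec:last}. It fails for operators that only preserve polynomials with nonpositive zeros, it fails for P\'olya frequency sequences of order three, and its analog for denormalized Lorentzian polynomials in three variables is false.

The operator \eqref{eq:gamma} is not covered by Theorem~\ref{thm:main}: for $n=2$ it sends $1-x$ to $1+x+x^2$. It belongs to a second general family. We say that $p,q\in\LC$ are \emph{synchronized} if
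\begin{equation}\label{eq:sync}
p_{i-1}\,q_{k+1}\leq q_i\,p_k\qquad\text{and}\qquad q_{i-1}\,p_{k+1}\leq p_i\,q_k\qquad\text{for all } i\leq k,
\end{equation}
where coefficients are extended by zero to all integer indices. This notion is due to Gross, Mansour, Tucker, and Wang \cite{gmtw}, who state the inequalities for $i=k$. Requiring them for all $i\le k$ serves to exclude degenerate pairs such as $p=1$, $q=x^3$.

\begin{theorem}\label{thm:sync}
Let $p,q\in\LC$ be synchronized. If $\sum_{j=0}^n a_jx^j\in\LC$, then $\sum_{j=0}^n a_j\,p^jq^{n-j}\in\LC$.
\end{theorem}

The case $n=1$ is the statement about sums proved in \cite{gmtw}, and the case $p=x$, $q=(1+x)^2$ gives Theorem~\ref{thm:fpv}. No assumption is made on the zeros of $p$ and $q$.

The proof of Theorem~\ref{thm:main} begins with the Helton--Vinnikov theorem, which encodes $T$ by a rational matrix-valued function $R(x)$. When $R(x)$ has no poles, an auxiliary variable turns the claim into a statement about Lorentzian polynomials (Proposition~\ref{prop:pencil}). The poles are then inserted one at a time, by an elementary argument on sign changes (Lemma~\ref{lem:pole}). The proof of Theorem~\ref{thm:sync} is independent of this and occupies Section~\ref{sec:gamma}.

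\section{The set up}

We fix $n\geq0$ and a polynomial $f(x)=a_0+a_1x+\cdots+a_nx^n$ in $\LC$. We allow $a_n=0$. All matrices are real, and positive semidefinite matrices are understood to be symmetric. We start with two classical reformulations of log-concavity.

\begin{lemma}\label{lem:basic}
For a polynomial $h$ with nonnegative coefficients, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $h\in\LC$.
\item $h_{i-1}h_k\leq h_ih_{k-1}$ for all $i<k$.
\item For every $t>0$, the coefficients $H_i=h_i-th_{i-1}$ of $(1-tx)h(x)$ do not satisfy $H_i<0<H_k$ for any $i<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). If $h_{i-1}h_k>0$, then $h_{i-1},\dots,h_k$ are all positive and their consecutive ratios weakly decrease, which gives (ii). Conversely, (ii) with $k=i+1$ is log-concavity. An internal zero would give $i<k$ with $h_i=0$ and $h_{i-1}h_k>0$, which (ii) forbids.

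If $h_i<th_{i-1}$ and $th_{k-1}<h_k$, then multiplying the two inequalities gives $h_ih_{k-1}<h_{i-1}h_k$. Conversely, if $h_ih_{k-1}<h_{i-1}h_k$, then $h_{i-1},h_k>0$ and we can choose $t$ with $h_i/h_{i-1}<t<h_k/h_{k-1}$, the last ratio being $+\infty$ if $h_{k-1}=0$. Hence (ii) and (iii) are equivalent.
\end{proof}

By (ii), the set $\LC$ is closed under coefficientwise limits. It is also closed under the reversal $f(x)\mapsto x^nf(1/x)$, and under products \cite[Proposition~2]{stanley}.

\begin{example}\label{ex:running}
Let $n=3$ and $Tf=3(1+x)f+x(1-x)f'$, so that $T(x^j)=(3+j)x^j+(3-j)x^{j+1}$. The symbol
\[
G_T(x,y)=3\,(x+y)^2(xy+2x+y)
\]
is stable. The polynomial $f=1+x+x^2+x^3$ is not ultra log-concave of any order, and
\[
Tf=3+7x+7x^2+7x^3.
\]
One of the log-concavity inequalities holds with equality. The estimates in the proof can therefore lose nothing.
\end{example}

The next lemma is a form of the theorem of Helton and Vinnikov \cite{hv}; see also \cite{lpr}.

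\begin{lemma}\label{lem:hv}
Let $G(x,y)$ be a stable polynomial with nonnegative coefficients. There are positive semidefinite matrices $A,B,C$ of the same size such that $G(x,y)=\det(xA+yB+C)$ and $\rank B=\deg_yG$.
\end{lemma}

\begin{proof}
This is clear if $G$ is constant, so let $d=\deg G\geq1$. By \cite[Corollary~6.7]{bb-weyl}, a real stable polynomial of degree $d$ in two variables equals $\pm\det(xA+yB+C)$ for some symmetric $d\times d$ matrices, with $A$ and $B$ positive semidefinite. The part of degree $d$ is nonzero, so $A+B$ is positive definite. Hence $xA+yB+C$ is positive definite when $x=y$ is large. This matrix is invertible on the connected set $\{x,y>0\}$, because $G$ is positive there, so it is positive definite on that whole set. It follows that the sign is $+$ and that $C$ is positive semidefinite. Finally, $M=A+B+C$ is positive definite, so $G(1,y)=\det(M+(y-1)B)$ has degree $\rank B$. This degree is $\deg_y G$, since $G$ has nonnegative coefficients.
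\end{proof}

For an $n\times n$ matrix $R$, let $e_j(R)$ be the sum of its principal minors of size $j$, so that $\det(yI+R)=\sum_je_j(R)\,y^{n-j}$. The central object of the proof is
\begin{equation}\label{eq:Phi}
\Phi_f(R):=\sum_{j=0}^n a_j\,\frac{e_j(R)}{\binom nj}.
\end{equation}
Note that $\Phi_f(xI)=f(x)$. If the symbol of $T$ has the form $Q(x)\det(yI+R(x))$, then comparing coefficients of $y^{n-j}$ gives
\begin{equation}\label{eq:TPhi}
Tf=Q(x)\,\Phi_f(R(x)).
\end{equation}
In Example~\ref{ex:running} this holds with $Q(x)=3(x+1)$ and $R(x)=\diag\big(x,x,\tfrac{2x}{x+1}\big)$. We shall see that, up to a limit, every stable symbol with nonnegative coefficients has such a form. We treat first the case in which $R(x)$ has no poles.

\section{The first step of the proof}

Lorentzian polynomials are a class of homogeneous polynomials with nonnegative coefficients, introduced in \cite{bh}. We count the zero polynomial as Lorentzian. Only the following three facts are needed.
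\begin{enumerate}[(L1)]
\item A homogeneous stable polynomial with nonnegative coefficients is Lorentzian \cite[Proposition~2.2]{bh}.
\item The polynomial $\sum_{i=0}^d\binom di b_i\,x^iw^{d-i}$ is Lorentzian if and only if $\sum_i b_ix^i\in\LC$ \cite[Example~2.26]{bh}.
\item Let $U$ be a linear map from the polynomials of degree at most $m$ in each of $u,v$ to $\R[x,w]$. Suppose that, for a fixed integer $\delta$, each $U(u^\alpha v^\beta)$ is zero or homogeneous of degree $\alpha+\beta+\delta$. If
\[
\sum_{\alpha,\beta=0}^m\binom m\alpha\binom m\beta\,U(u^\alpha v^\beta)\,t^{m-\alpha}y^{m-\beta}
\]
is Lorentzian, then $U$ sends Lorentzian polynomials to Lorentzian polynomials \cite[Theorem~3.2]{bh}.
\end{enumerate}

The following lemma is a special case of the results of Ross, S\"uss, and Wannerer on dually Lorentzian polynomials \cite{rsw}. We include its short derivation.

\begin{lemma}\label{lem:dual}
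If $F(x,w,t,y)$ is Lorentzian of degree $m\geq n$, then
\[
\sum_{j=0}^n a_j\,\big(\partial_t^{\,j}\partial_y^{\,n-j}F\big)(x,w,0,0)
\]
is Lorentzian.
\end{lemma}

\begin{proof}
For $0\leq\alpha,\beta\leq m$, put
\[
U(u^\alpha v^\beta)=\frac{\alpha!\,\beta!}{m!^2}\,\big(\partial_t^{\,m-\alpha}\partial_y^{\,m-\beta}F\big)(x,w,0,0).
\]
This is zero or homogeneous of degree $\alpha+\beta-m$. By Taylor's formula, the polynomial displayed in (L3) is $F$, so $U$ preserves the Lorentzian property. Since $f\in\LC$, the polynomial
\[
\sum_{j=0}^n a_j\,\frac{u^{m-j}}{(m-j)!}\,\frac{v^{m-n+j}}{(m-n+j)!}
\]
is Lorentzian by (L2). Its image under $U$ is the polynomial in the statement, divided by $m!^2$.
\end{proof}

The derivatives in Lemma~\ref{lem:dual} produce the factors $j!\,(n-j)!$ that appear in \eqref{eq:Phi}, provided that the exponents of $t$ and $y$ are $j$ and $n-j$. In $\det(xA+tC+yI)$ the exponent of $t$ falls short of $j$ by the exponent of $x$. Multiplying by $(w+t)^n$ makes up the difference, and it also supplies the binomial coefficients required by (L2).

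\begin{proposition}\label{prop:pencil}
If $A$ and $C$ are positive semidefinite $n\times n$ matrices, then $\Phi_f(xA+C)\in\LC$.
\end{proposition}

\begin{proof}
Consider the homogeneous polynomial of degree $2n$
\[
F(x,w,t,y)=\det(xA+tC+yI)\cdot(w+t)^n.
\]
If $x,t,y$ have positive imaginary parts, then $xA+tC+yI$ has positive definite imaginary part and is invertible. Thus $F$ is stable. Its coefficients are nonnegative, as one sees by writing $A$ and $C$ as sums of matrices $vv^\tp$ and applying the Cauchy--Binet formula. By (L1), $F$ is Lorentzian.

Write $e_j(xA+tC)=\sum_{i=0}^j m_{ij}\,x^it^{j-i}$. Then $\Phi_f(xA+C)=\sum_{i=0}^n h_ix^i$, where $h_i=\sum_{j\geq i} a_jm_{ij}/\binom nj$. Moreover,
\[
F=\sum_{j=0}^n\sum_{i=0}^j\sum_{k=0}^n\binom nk\,m_{ij}\;x^i\,w^{n-k}\,t^{j-i+k}\,y^{n-j}.
\]
The terms containing exactly $t^jy^{n-j}$ are those with $k=i$. Therefore
\begin{align*}
\sum_{j=0}^n a_j\,\big(\partial_t^{\,j}\partial_y^{\,n-j}F\big)(x,w,0,0)
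&=\sum_{j=0}^n a_j\,j!\,(n-j)!\sum_{i=0}^j\binom ni m_{ij}\,x^iw^{n-i}\\
&=n!\sum_{i=0}^n\binom ni h_i\,x^iw^{n-i}.
\end{align*}
This polynomial is Lorentzian by Lemma~\ref{lem:dual}, so $\sum_ih_ix^i\in\LC$ by (L2).
\end{proof}

\begin{example}
Taking $A=C=I$ gives the classical fact that $f(x+1)\in\LC$; see \cite{hoggar,brenti}. Taking for $A$ a projection of rank $m$ and $C=I-A$ gives the hypergeometric transform
\[
h_i=\sum_j a_j\,\frac{\binom mi\binom{n-m}{j-i}}{\binom nj},
\]
which is one of the building blocks in \cite{liu-mao}. In Proposition~\ref{prop:pencil} the matrices $A$ and $C$ need not commute.
\end{example}

\section{The second step of the proof}

For real-rooted polynomials, a statement like the next one would follow from interlacing. In $\LC$ the two summands in the conclusion need not be synchronized (see Example~\ref{ex:pole}), so we work directly with sign changes.

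\begin{lemma}\label{lem:pole}
Let $g,p\in\R[x]$, and suppose that $g+\lambda p$ and $g+\lambda xp$ belong to $\LC$ for every $\lambda\geq0$. Then $(x+c)\,g+x\,p\in\LC$ for every $c>0$.
\end{lemma}

\begin{proof}
We have $g\in\LC$, and $p=\lim_{\lambda\to\infty}(g+\lambda p)/\lambda\in\LC$. In particular $h=(x+c)g+xp$ has nonnegative coefficients. Suppose that $h\notin\LC$. By Lemma~\ref{lem:basic} there are $t>0$ and $i<k$ with $H_i<0<H_k$. Here and below $G_m$, $P_m$, $H_m$ denote the coefficients of $x^m$ in $(1-tx)g$, $(1-tx)p$, $(1-tx)h$, so that $H_m=G_{m-1}+cG_m+P_{m-1}$.

Consider the open quadrant $\Omega=\{(z_1,z_2)\in\R^2:z_1<0<z_2\}$ and the vectors
\[
u=(G_{i-1},G_{k-1}),\qquad v=(G_i,G_k),\qquad w=(P_{i-1},P_{k-1}).
\]
Our assumption is that $u+cv+w\in\Omega$. We apply Lemma~\ref{lem:basic}(iii) to the polynomials $g+\lambda p$, $g+\lambda xp$, $p$, and $(x+c)g$, all of which are in $\LC$. This gives
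\begin{equation}\label{eq:avoid}
u+\lambda w\notin\Omega\ \text{ and }\ v+\lambda w\notin\Omega\ \text{ for all }\lambda\geq0,\qquad w\notin\Omega,\qquad u+cv\notin\Omega.
\end{equation}
Since $i\leq k-1$, the same lemma applied to $g$ also shows that
\begin{equation}\label{eq:cross}
\text{there are no } z,z'\in\{u,v\} \text{ with } z_1<0<z'_2.
\end{equation}

If $w_1\geq0\geq w_2$, then $u+cv=(u+cv+w)-w$ lies in $\Omega$, contrary to \eqref{eq:avoid}. As $w\notin\Omega$, two cases remain: either $w_1\geq0$ and $w_2>0$, or $w_1<0$ and $w_2\leq0$. In both, the linear function
\[
\varphi(z)=|w_1|\,z_2-|w_2|\,z_1
\]
vanishes at $w$ and is positive on $\Omega$. Hence $\varphi(u)+c\,\varphi(v)>0$, and we can choose $z\in\{u,v\}$ with $\varphi(z)>0$.

\smallskip
\emph{Case 1: $w_1\geq0$ and $w_2>0$.} Here $u_1+cv_1\leq H_i<0$, so one of $u_1,v_1$ is negative. By \eqref{eq:cross} we get $z_2\leq0$. Thus $\lambda_0=-z_2/w_2$ is nonnegative, and
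\[
z+\lambda_0w=\big(-\varphi(z)/w_2,\;0\big).
\]
The first coordinate is negative and $w_2>0$, so $z+\lambda w\in\Omega$ for $\lambda$ slightly larger than $\lambda_0$. This contradicts \eqref{eq:avoid}.

\smallskip
\emph{Case 2: $w_1<0$ and $w_2\leq0$.} Here $u_2+cv_2\geq H_k>0$, so one of $u_2,v_2$ is positive. By \eqref{eq:cross} we get $z_1\geq0$. Thus $\lambda_0=z_1/|w_1|$ is nonnegative, and
\[
z+\lambda_0w=\big(0,\;\varphi(z)/|w_1|\big).
\]
The second coordinate is positive and $w_1<0$, so again $z+\lambda w\in\Omega$ for $\lambda$ slightly larger than $\lambda_0$. This contradicts \eqref{eq:avoid}.
\end{proof}

\begin{proposition}\label{prop:poles}
Let $A,C$ be positive semidefinite $n\times n$ matrices, let $c_1,\dots,c_\ell>0$, and let $w_1,\dots,w_\ell\in\R^n$. Put
\begin{equation}\label{eq:R}
Q(x)=\prod_{s=1}^\ell(x+c_s),\qquad R(x)=xA+C+\sum_{s=1}^\ell\frac{x}{x+c_s}\,w_sw_s^\tp.
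\end{equation}
Then $Q(x)\,\Phi_f(R(x))$ is a polynomial, and it belongs to $\LC$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, for all $A$ and $C$ simultaneously. The case $\ell=0$ is Proposition~\ref{prop:pencil}. Let $\ell\geq1$, and let $\widetilde Q$ and $\widetilde R$ be obtained from $Q$ and $R$ by omitting the index $s=\ell$. The matrix $w_\ell w_\ell^\tp$ has rank at most one, so every minor of $\widetilde R(x)+\xi\,w_\ell w_\ell^\tp$ is an affine function of $\xi$. Hence
\[
\widetilde Q(x)\,\Phi_f\big(\widetilde R(x)+\xi\,w_\ell w_\ell^\tp\big)=g(x)+\xi\,p(x)
\]
for some rational functions $g$ and $p$ that do not depend on $\xi$.

Let $\lambda\geq0$. Setting $\xi=\lambda$ amounts to replacing $C$ by $C+\lambda w_\ell w_\ell^\tp$ in $\widetilde R$. Setting $\xi=\lambda x$ amounts to replacing $A$ by $A+\lambda w_\ell w_\ell^\tp$. By induction, $g+\lambda p$ and $g+\lambda xp$ are polynomials in $\LC$, and in particular $g$ and $p$ are polynomials. Finally, setting $\xi=x/(x+c_\ell)$ gives
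\[
Q(x)\,\Phi_f(R(x))=(x+c_\ell)\,g+x\,p,
\]
which belongs to $\LC$ by Lemma~\ref{lem:pole}.
\end{proof}

\begin{example}\label{ex:pole}
In Example~\ref{ex:running} there is a single pole, with $c_1=1$ and $w_1=(0,0,\sqrt2)^\tp$. One finds $3g=3+2x+x^2$ and $3p=2+4x+6x^2$, and therefore
\[
Tf=3(x+1)g+3xp=(3+5x+3x^2+x^3)+(2x+4x^2+6x^3).
\]
These two summands are not synchronized, since $5\cdot6>3\cdot4$.
\end{example}

\subsection*{The proof of Theorem~\ref{thm:main} via Schur complements}

We first treat case (b) of Theorem~\ref{thm:bb}. This is the form of the result that is most convenient in applications.

\begin{theorem}\label{thm:symbol}
If the symbol of $T\colon\R_n[x]\to\R[x]$ is stable and has nonnegative coefficients, then $Tf\in\LC$ for every $f\in\LC\cap\R_n[x]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hv}, we have $G_T=\det(xA+yB+C)$ with $A,B,C$ positive semidefinite and $\rank B\leq n$. Replacing $(A,B,C)$ by $(A\oplus0,B\oplus0,C\oplus I_n)$ does not change the determinant, so we may assume that $\dim\ker B\geq n$. Let $\Pi$ be the orthogonal projection onto a subspace of $\ker B$ of dimension $n-\rank B$. For $\varepsilon>0$, the polynomial
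\[
\det\big(x(A+\varepsilon I)+y(B+\varepsilon\Pi)+(C+\varepsilon I)\big)
\]
has degree at most $n$ in $y$. It is therefore the symbol of an operator $T_\varepsilon$ on $\R_n[x]$, and $T_\varepsilon f\to Tf$ as $\varepsilon\to0$. Since $\LC$ is closed, we may assume from now on that $A$ and $C$ are positive definite and that $\rank B=n$. Let $n+\ell$ be the size of the matrices.

A simultaneous congruence of $A,B,C$ multiplies $G_T$ by a positive constant, which is harmless. After one congruence we have $B=I_n\oplus0_\ell$. A second congruence, acting only on the last $\ell$ coordinates, diagonalizes the lower right blocks of $A$ and $C$ simultaneously. We may thus assume that
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^\tp&I_\ell\end{pmatrix},\qquad
B=\begin{pmatrix}I_n&0\\0&0\end{pmatrix},\qquad
C=\begin{pmatrix}C_{11}&C_{12}\\C_{12}^\tp&\diag(c_1,\dots,c_\ell)\end{pmatrix},
\]
with all $c_s>0$. Denote the $s$-th columns of $A_{12}$ and $C_{12}$ by $u_s$ and $c_sv_s$, respectively. Taking the Schur complement of the lower right block gives $G_T=Q(x)\det(yI_n+R(x))$, where $Q(x)=\prod_s(x+c_s)$ and
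\[
R(x)=xA_{11}+C_{11}-\sum_{s=1}^\ell\frac{(xu_s+c_sv_s)(xu_s+c_sv_s)^\tp}{x+c_s}.
\]
Now we use the identity
\[
\frac{(xu+cv)(xu+cv)^\tp}{x+c}=x\,uu^\tp+c\,vv^\tp-\frac{cx}{x+c}\,(u-v)(u-v)^\tp,
\]
which is checked by clearing the denominator. With $w_s=\sqrt{c_s}\,(u_s-v_s)$, it yields
\[
R(x)=x\Big(A_{11}-\sum_su_su_s^\tp\Big)+\Big(C_{11}-\sum_sc_s\,v_sv_s^\tp\Big)+\sum_s\frac{x}{x+c_s}\,w_sw_s^\tp.
\]
The two matrices in parentheses are the Schur complements of the lower right blocks in $A$ and in $C$, so they are positive definite. Hence $Q$ and $R$ have the form \eqref{eq:R}. By \eqref{eq:TPhi} and Proposition~\ref{prop:poles}, we conclude that $Tf\in\LC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, $G_T$ and $Tf$ have nonnegative coefficients. We go through the cases of Theorem~\ref{thm:bb}. In case (a) the polynomial $Tf$ is real-rooted, so it belongs to $\LC$ by Newton's inequalities. Case (b) is Theorem~\ref{thm:symbol}.

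In case (c), let $\rho$ be the reversal $x^j\mapsto x^{n-j}$ of $\R_n[x]$. The symbol of $T\circ\rho$ is $y^nG_T(x,1/y)$. It is stable, because $G_T(x,-y)$ is stable and $y\mapsto-1/y$ preserves the upper half-plane. Since $\rho f\in\LC$, Theorem~\ref{thm:symbol} gives $Tf=(T\circ\rho)(\rho f)\in\LC$.
\end{proof}

\section{Back to gamma polynomials}\label{sec:gamma}

In this section we prove Theorem~\ref{thm:sync}. As in \cite{wang-yeh} and \cite{fpv}, the starting point is to group the products $a_ja_k$ according to the value of $j+k$. We do the bookkeeping with the Schur polynomials in two variables,
\[
s_{b,c}(x,y)=\sum_{i=b}^c x^iy^{b+c-i}=\frac{x^{c+1}y^b-x^by^{c+1}}{x-y},\qquad 0\leq b\leq c.
\]
They are linearly independent. Let $\SP$ be the set of their nonnegative linear combinations. It is closed under products, since $s_{b,c}=(xy)^bs_{0,c-b}$ and $s_{0,k}\,s_{0,l}=\sum_{i=0}^{\min(k,l)}s_{i,k+l-i}$. For any polynomial $h$, a telescoping sum gives the classical expansion
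\[
h(x)h(y)=\sum_{0\leq b\leq c}(h_bh_c-h_{b-1}h_{c+1})\,s_{b,c}(x,y).
\]
By Lemma~\ref{lem:basic}(ii), if $h$ has nonnegative coefficients, then
\begin{equation}\label{eq:schur}
h\in\LC\qquad\Longleftrightarrow\qquad h(x)h(y)\in\SP.
\end{equation}

\begin{lemma}\label{lem:decomp}
If $p$ and $q$ are synchronized, then $p(x)q(y)=U+xV+yW$ for some $U,V,W\in\SP$.
\end{lemma}

\begin{proof}
Fix $r\geq0$. The part of degree $r$ of $p(x)q(y)$ is $\sum_id_i\,x^iy^{r-i}$, where $d_i=p_iq_{r-i}$. The sequence $(d_i)$ is log-concave without internal zeros, so every nonempty set $\{i:d_i\geq\tau\}$ with $\tau>0$ is an interval $[b,c]\subseteq[0,r]$. The part of degree $r$ is a nonnegative combination of the polynomials $\sum_{i=b}^cx^iy^{r-i}$ attached to these intervals.

We claim that $|b+c-r|\leq1$. If $b+c\geq r+2$, put $i=r-c+1$ and $k=c-1$. Then $i\leq b-1\leq k$, and \eqref{eq:sync} gives $d_c=q_{i-1}p_{k+1}\leq p_iq_k=d_i$. Hence $i\in[b,c]$, a contradiction. If $b+c\leq r-2$, put $i=b+1$ and $k=r-b-1$. Then $i\leq c+1\leq k$, and \eqref{eq:sync} gives $d_b=p_{i-1}q_{k+1}\leq q_ip_k=d_k$. Hence $k\in[b,c]$, again a contradiction.

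It remains to observe that $\sum_{i=b}^cx^iy^{r-i}$ equals $s_{b,c}$ if $b+c=r$, equals $x\,s_{b-1,c-1}$ if $b+c=r+1$, and equals $y\,s_{b,c}$ if $b+c=r-1$.
\end{proof}

The next lemma takes the place of the path-counting argument of \cite{fpv}.

\begin{lemma}\label{lem:binomial}
Let $U,V,W\in\SP$, and put $\alpha=U+xV+yW$ and $\beta=U+yV+xW$. Then $s_{0,r}(\alpha,\beta)\in\SP$ for every $r\geq0$.
\end{lemma}

\begin{proof}
For the moment we regard $U,V,W$ as indeterminates. By the binomial theorem,
\[
\alpha^{r+1}-\beta^{r+1}=\sum_{m=0}^r\binom{r+1}{m+1}U^{r-m}\Big[(xV+yW)^{m+1}-(yV+xW)^{m+1}\Big].
\]
Expanding the bracket and pairing the terms of indices $k$ and $m+1-k$, we find that it equals
\[
\sum_{0\leq k\leq m/2}\binom{m+1}{k}\big(V^{m+1-k}W^k-V^kW^{m+1-k}\big)\big(x^{m+1-k}y^k-x^ky^{m+1-k}\big).
\]
Dividing by $\alpha-\beta=(V-W)(x-y)$ gives the polynomial identity
\[
s_{0,r}(\alpha,\beta)=\sum_{m=0}^r\ \sum_{0\leq k\leq m/2}\binom{r+1}{m+1}\binom{m+1}{k}\,U^{r-m}\,s_{k,m-k}(V,W)\,s_{k,m-k}(x,y).
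\]
When $U,V,W\in\SP$, the right side lies in $\SP$, because $\SP$ is closed under sums and products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
The polynomial $h=\sum_ja_jp^jq^{n-j}$ has nonnegative coefficients. Consider the linear map
\[
\Psi\colon\ x^jy^k\longmapsto p(x)^jq(x)^{n-j}\,p(y)^kq(y)^{n-k},\qquad 0\leq j,k\leq n.
\]
It sends $f(x)f(y)$ to $h(x)h(y)$. By \eqref{eq:schur}, $f(x)f(y)$ is a nonnegative combination of the $s_{b,c}$ with $0\leq b\leq c\leq n$, and it suffices to show that $\Psi(s_{b,c})\in\SP$ for these indices. Put $\alpha=p(x)q(y)$ and $\beta=p(y)q(x)$. Then
\[
\Psi(s_{b,c})=\big(p(x)p(y)\big)^b\,\big(q(x)q(y)\big)^{n-c}\,s_{0,c-b}(\alpha,\beta).
\]
The first two factors lie in $\SP$ by \eqref{eq:schur}. By Lemma~\ref{lem:decomp} we have $\alpha=U+xV+yW$ with $U,V,W\in\SP$, and exchanging $x$ and $y$ gives $\beta=U+yV+xW$. So the last factor lies in $\SP$ by Lemma~\ref{lem:binomial}.
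\end{proof}

\begin{example}
Let $p=x$, and let $q\in\LC$ have degree at most two. The left sides in \eqref{eq:sync} all vanish, so $p$ and $q$ are synchronized. Hence
\[
\sum_{j=0}^m\gamma_j\,x^j\,(q_0+q_1x+q_2x^2)^{m-j}\in\LC
\]
whenever $\sum_{j=0}^m\gamma_jx^j\in\LC$ and $q_0,q_1,q_2$ are nonnegative with $q_1^2\geq q_0q_2$. This includes $q=1+x+x^2$, which has no real zeros. For $q=(1+x)^2$ and $m=\lfloor n/2\rfloor$, multiplying by $1+x$ when $n$ is odd, we recover Theorem~\ref{thm:fpv}.
\end{example}

\section{Consequences and limitations}\label{sec:last}

Theorem~\ref{thm:symbol} replaces a family of inequalities by the computation of one symbol. For instance, let $g\in\R_n[x]$ be nonzero and real-rooted, with nonnegative coefficients. The finite free convolution
\[
f\longmapsto\frac1{n!}\sum_{k=0}^nf^{(k)}(x)\,g^{(n-k)}(0)
\]
has the stable symbol $g(x+y)$, so it preserves $\LC$. The theorem is most useful when the matrix of the operator is not explicit, as in the next application.

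Recall that in a \emph{symmetric exclusion process} on a finite set $V$, each site is either empty or occupied, and the contents of each pair of sites are exchanged at a fixed nonnegative rate depending on the pair.

\begin{corollary}\label{cor:sep}
Let $X,Y\subseteq V$. Start a symmetric exclusion process by occupying a uniformly random subset of $Y$ of random size $J$, where the law of $J$ is log-concave without internal zeros. Occupy the sites outside $Y$ with arbitrary probabilities, independently of each other and of the configuration on $Y$. Then, at every fixed time, the law of the number of particles in $X$ is log-concave without internal zeros.
\end{corollary}

\begin{proof}
Let $n=|Y|$, and let $T(x^j)$ be the probability generating polynomial of the number of particles in $X$ at the given time, when the process starts with $j$ particles in $Y$. Add a copy $v'$ of each site $v\in Y$, and let the new sites take part in no exchanges. Start the enlarged process with exactly one site of each pair $\{v,v'\}$ occupied, the choices being uniform and independent. The initial generating polynomial is
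\[
2^{-n}\prod_{v\in Y}(z_v+z_{v'})\prod_{v\in V\setminus Y}(1-\pi_v+\pi_vz_v),
\]
where $\pi_v$ is the probability that $v$ is occupied, and it is stable. Borcea, Br\"and\'en, and Liggett \cite[Theorem~5.2]{bbl} proved that symmetric exclusion preserves the stability of the generating polynomial. At the given time, set $z_v=x$ on $X$, $z_v=1$ on $V\setminus X$, and $z_{v'}=y$ on the new sites. The result is $2^{-n}G_T(x,y)$. It is nonzero, and it is stable because identifying variables and specializing them to real numbers preserve stability. Now apply Theorem~\ref{thm:symbol} to the probability generating polynomial of $J$.
\end{proof}

The initial distribution in Corollary~\ref{cor:sep} need not be negatively dependent. For example, if $J$ is uniform on $\{0,\dots,n\}$, then the sites of $Y$ are positively correlated.

We end with three examples that mark the limits of Theorem~\ref{thm:main}.

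\begin{example}
It is not enough that $T$ preserve the class of polynomials with only nonpositive real zeros. The Stirling transform $x^j\mapsto\sum_iS(j,i)\,x^i$, where $S(j,i)$ is a Stirling number of the second kind, has this property \cite[Theorem~2.4.2]{brenti}. It sends $1+x+\cdots+x^5$ to
\[
1+5x+26x^2+32x^3+11x^4+x^5,
\]
and $5^2<1\cdot26$.
\end{example}

\begin{example}
A sequence $(h_i)$ is a P\'olya frequency sequence of order $r$ if all minors of size at most $r$ of the matrix $(h_{i-j})$ are nonnegative. For polynomials, order two means membership in $\LC$, and infinite order means real-rootedness with nonnegative coefficients. Theorem~\ref{thm:main} fails for order three, already for the derivative. Let $\theta=\pi/9$. The coefficients of $\sum_{j=0}^7\sin((j+1)\theta)\,x^j$ form a P\'olya frequency sequence of order three \cite{schoenberg}. The derivative has coefficients $b_j=(j+1)\sin((j+2)\theta)$ for $0\leq j\leq6$, and
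\[
\det\begin{pmatrix}b_5&b_4&b_3\\b_6&b_5&b_4\\0&b_6&b_5\end{pmatrix}=8\sin^3\theta\,\cos\theta\,(7-8\cos^2\theta)<0.
\]
\end{example}

\begin{example}
A homogeneous polynomial $\sum_\alpha c_\alpha z^\alpha$ is \emph{denormalized Lorentzian} if $\sum_\alpha c_\alpha z^\alpha/\alpha!$ is Lorentzian. In two variables this means that its coefficients are log-concave without internal zeros. Stability preservers need not preserve this class; compare \cite[Section~6]{bfj}. Indeed, the substitution $x\mapsto x+z$ sends $x^2+xy+y^2$ to a polynomial whose normalization has Hessian
\[
\begin{pmatrix}1&1&2\\1&1&1\\2&1&1\end{pmatrix}.
\]
This matrix has determinant $-1$ and positive trace. It therefore has two positive eigenvalues, whereas the Hessian of a Lorentzian quadratic form has at most one.
\end{example}

\begin{remark}
The converse of Theorem~\ref{thm:main} is false: multiplication by $1+x+x^2$ preserves $\LC$ but not real-rootedness. We do not know a natural statement that contains both Theorem~\ref{thm:main} and Theorem~\ref{thm:sync}. Nor do we derive from them the bilinear theorem of \cite{liu-mao}, in which both factors are only assumed to be log-concave.
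\end{remark}

\begin{thebibliography}{GMTW15}

\bibitem[BB09]{bb-annals}
J.~Borcea and P.~Br\"and\'en, \emph{P\'olya--Schur master theorems for circular domains and their boundaries}, Ann. of Math. (2) \textbf{170} (2009), 465--492.

\bibitem[BB10]{bb-weyl}
J.~Borcea and P.~Br\"and\'en, \emph{Multivariate P\'olya--Schur classification problems in the Weyl algebra}, Proc. Lond. Math. Soc. (3) \textbf{101} (2010), 73--104.

\bibitem[BBL09]{bbl}
J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem[BFJ24]{bfj}
P.~Br\"and\'en, L.~Ferroni, and K.~Jochemko, \emph{Preservation of inequalities under Hadamard products}, Trans. Amer. Math. Soc., to appear, arXiv:2408.12386.

\bibitem[BH20]{bh}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

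\bibitem[Br\"a06]{branden-gamma}
P.~Br\"and\'en, \emph{Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture}, Electron. J. Combin. \textbf{11} (2004/06), no.~2, Research Paper 9.

\bibitem[Br\"a15]{branden-survey}
P.~Br\"and\'en, \emph{Unimodality, log-concavity, real-rootedness and beyond}, Handbook of enumerative combinatorics, CRC Press, 2015, pp.~437--483.

\bibitem[Bre89]{brenti}
F.~Brenti, \emph{Unimodal, log-concave and P\'olya frequency sequences in combinatorics}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~413.

\bibitem[FPV25]{fpv}
L.~Ferroni, G.~Panova, and L.~Venturello, \emph{Preservation of log-concavity on gamma polynomials}, arXiv:2502.08948.

\bibitem[Gal05]{gal}
\'S.~R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.

\bibitem[GMTW15]{gmtw}
J.~L. Gross, T.~Mansour, T.~W. Tucker, and D.~G.~L. Wang, \emph{Log-concavity of combinations of sequences and applications to genus distributions}, SIAM J. Discrete Math. \textbf{29} (2015), 1002--1029.

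\bibitem[Hog74]{hoggar}
S.~G. Hoggar, \emph{Chromatic polynomials and logarithmic concavity}, J. Combin. Theory Ser. B \textbf{16} (1974), 248--254.

\bibitem[HV07]{hv}
J.~W. Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem[LM26]{liu-mao}
Y.~Liu and J.~Mao, \emph{Preservation of log-concavity under Hadamard products}, arXiv:2609.11589.

\bibitem[LPR05]{lpr}
A.~S. Lewis, P.~A. Parrilo, and M.~V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2495--2499.

\bibitem[MM24]{mm}
A.~Marsiglietti and J.~Melbourne, \emph{Geometric and functional inequalities for log-concave probability sequences}, Discrete Comput. Geom. \textbf{71} (2024), 556--586.

\bibitem[RSW23]{rsw}
J.~Ross, H.~S\"uss, and T.~Wannerer, \emph{Dually Lorentzian polynomials}, arXiv:2304.08399.

\bibitem[Sch55]{schoenberg}
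I.~J. Schoenberg, \emph{On the zeros of the generating functions of multiply positive sequences and functions}, Ann. of Math. (2) \textbf{62} (1955), 447--471.

\bibitem[Sta89]{stanley}
R.~P. Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

\bibitem[Wag92]{wagner}
D.~G. Wagner, \emph{Total positivity of Hadamard products}, J. Math. Anal. Appl. \textbf{163} (1992), 459--483.

\bibitem[WY07]{wang-yeh}
Y.~Wang and Y.-N. Yeh, \emph{Log-concavity and LC-positivity}, J. Combin. Theory Ser. A \textbf{114} (2007), 195--210.

\end{thebibliography}

\end{document}
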